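\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
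\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Classification of scalar Hamiltonian operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Ever since the Korteweg--de Vries equation was put in Hamiltonian form, one has wanted to know which Poisson brackets exist in the calculus of variations. For one function $u$ of one variable $x$, a local Poisson bracket is written as
\begin{equation}\label{eq:H}
\Bigl\{\int f\,dx,\int g\,dx\Bigr\}
=\int\frac{\delta g}{\delta u}\,H\,\frac{\delta f}{\delta u}\,dx,
\qquad H=\sum_{i=0}^N h_iD^i,\quad h_N\ne0 .
\end{equation}
Here $D$ is the total derivative, and the $h_i$ are functions of $x$ and of finitely many derivatives $u_k=D^ku$. The operator $H$ is called \emph{Hamiltonian} if it is skew-adjoint (so that $N$ is odd) and \eqref{eq:H} satisfies the Jacobi identity \cite{GD}. For example, every skew-adjoint operator whose coefficients depend only on $x$ is Hamiltonian. Such operators are called \emph{quasiconstant}.

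Translation invariant brackets that are linear in the fields are Lie pseudoalgebras. Bakalov, D'Andrea and Kac \cite[Section 16]{BDK} classified the simple and semisimple ones, in any number of fields and variables, by passing to an ordinary Lie algebra and reconstructing the bracket from it. For one field and one variable their answer, with its central extension, is the Virasoro operator
\begin{equation}\label{eq:vir}
D^3+c\,(2uD+u_1),\qquad c\in\CC\setminus\{0\}.
\end{equation}
Without linearity the problem is hard even in this case. Hamiltonian operators of order $N\le5$ were classified up to contact transformations in the works of Vinogradov, Gelfand and Dorfman, Astashov, Mokhov, Olver and Cooke \cite{Vi,GD,A,AV,M,O1,C}. De Sole, Kac and Wakimoto \cite{DKW} carried the computations up to order $13$ and stated conjectures for arbitrary $N$.

The purpose of this paper is to solve the problem in all orders. Put $\p=u^{-1}D$. Apart from the quasiconstant operators, there are three infinite series. The first is
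\begin{equation}\label{eq:I}
H^{\mathrm I}_P=D\circ uP(\p)\circ D,
\end{equation}
where $P$ is an odd polynomial of degree $N-2\ge3$ with constant coefficients. The second, of order $N=2m+5$ $(m\ge1)$, is
\begin{equation}\label{eq:II}
\begin{gathered}
H^{\mathrm{II}}_m=B^*\circ u\,(\p-mx)(\p-(m-1)x)\dotsm(\p+mx)\circ B,\\
B=(\p-x)D+1 .
\end{gathered}
\end{equation}
The third, of order $N=2m+7$ $(m\ge1)$, is
\begin{equation}\label{eq:III}
H^{\mathrm{III}}_m=B^*\circ uL_{2m+1}\circ B,\qquad B=(\p^2-4x)D+2,
\end{equation}
where $L_0=1$, $L_1=\p$ and $L_{k+1}=\p\circ L_k-k(2m+1-k)xL_{k-1}$.

Our main result, Theorem~\ref{tmain}, says that \emph{every scalar Hamiltonian operator is contact equivalent to a quasiconstant operator, to one of \eqref{eq:vir}--\eqref{eq:III}, or to one of the exceptional operators of Table~\ref{table}}. The exceptional operators have order at most $17$. Those of orders $13$, $15$ and $17$ are attached to the Lie algebras $\fsp_4\oplus\fsl_2$, $G_2\oplus\CC$ and $G_2\oplus\fsl_2$.

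We also solve the Darboux problem. Theorem~\ref{tdarboux} says that \emph{every scalar Hamiltonian operator is obtained from the operator $D$ by a differential substitution}. This was known for $N\le5$ (see \cite{O1,C}) and for the series \eqref{eq:I} \cite{Vo}. Getzler's Darboux theorem \cite{Ge} is of a different kind, as it concerns formal deformations of first order operators.

Let us compare these results with \cite{DKW}. Conjecture~0.2 there, on the possible levels of a Hamiltonian operator, is proved in Theorem~\ref{tlevel}. The conjecture on translation invariant operators (see also \cite{Vo}) is proved in Corollary~\ref{ctrans}. On the other hand, the classification conjectured in \cite{DKW} for $N\ge13$ consists of the quasiconstant operators, the series \eqref{eq:I}, and only one further series, which corresponds to \eqref{eq:II}. This list is incomplete in every odd order $N\ge13$, including the order $13$, for which it was reported as checked. Remark~\ref{rsubst} gives an elementary description of the missing series \eqref{eq:III}. Several of the exceptional operators of order at most $11$ already occur in \cite{C,DKW}.

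The proof follows the plan of \cite{BDK}, in that it replaces the bracket by a Lie algebra. In Section~\ref{slevel} we show that the leading terms of $H$ define a filiform Lie algebra. A theorem of Vergne \cite{Ve} then determines these terms and allows us to make $h_N=1$. In Section~\ref{srec} we reconstruct $H$ from an $N$-dimensional Lie algebra $\fg$ with an invariant form and two generators $X,Y$. Informally,
\[
H^{-1}=\bigl(a\,\big|\,(D+u\ad a)^{-1}a\bigr),\qquad a=X+xY .
\]
This formula is modelled on the Drinfeld--Sokolov and Dirac reductions of the affine Poisson structure \cite{DS,DKV}. The idea of attaching a finite-dimensional Lie algebra to a nonlinear bracket appears, for $W$-algebras, in \cite{BW}. The data $(\fg,\CC X+\CC Y)$ that arise are listed in Section~\ref{sex} and classified in Section~\ref{sclass}. Section~\ref{sdarboux} treats the Darboux problem.

Throughout the paper the ground field is $\CC$ and functions are holomorphic. All statements are local and concern generic points: we freely replace the domain of definition by a smaller nonempty open set. Thus the normal forms are valid near every point of a dense open subset of the domain.

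\section{Preliminaries on Hamiltonian Operators}

This section fixes notation and recalls some standard facts, for which we refer to \cite{Do,M,O2}. We denote by $\cV$ the algebra of functions of $x,u=u_0,u_1,\dots$, each depending on finitely many of these variables.

\subsection{Substitutions}
A \emph{differential substitution} is given by $\tilde x=\varphi$, $\tilde u=\psi$, where $\varphi,\psi\in\cV$ and $D\varphi\ne0$. Put $\tilde D=(D\varphi)^{-1}D$. The substitution \emph{takes $H$ to $\tilde H$} if
\begin{equation}\label{eq:subst}
\tilde H=K\circ H\circ K^*\circ(D\varphi),\qquad
K=\sum_k\Bigl(\frac{\p\psi}{\p u_k}-(\tilde D\psi)\frac{\p\varphi}{\p u_k}\Bigr)D^k .
\end{equation}
A \emph{contact transformation} is a local diffeomorphism of the space with coordinates $x,u,u_1$ which preserves $du-u_1dx$ up to a factor. In this case $K$ is that factor, and $H$ and $\tilde H$ are called \emph{equivalent}. The leading coefficients are related by
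\begin{equation}\label{eq:lead}
\tilde h_N=K^2(D\varphi)^{N+1}h_N .
\end{equation}
If $\varphi$ does not depend on $u_1$, then neither does $\psi$, and \eqref{eq:lead} becomes
\begin{equation}\label{eq:lead2}
\tilde h_N=(\varphi_x\psi_u-\varphi_u\psi_x)^2(D\varphi)^{N-1}h_N .
\end{equation}
We call the transformation \emph{fibered} if $\varphi=\varphi(x)$ and $\psi=\psi(x,u)$.

\subsection{Odd variables}
Let $\Omega=\bigoplus\Omega^p$ be the exterior algebra over $\cV$ on generators $\theta=\theta_0,\theta_1,\dots$, with $D\theta_k=\theta_{k+1}$. The \emph{weight} of $\theta_{i_1}\dotsm\theta_{i_p}$ is $i_1+\dots+i_p$, and the weight of $\alpha\in\Omega^p$ is the largest weight of its monomials. The \emph{symbol} of $\alpha$ is obtained from its part of top weight by replacing each monomial with $\det(\la_r^{i_s})$. For $p\ge1$, applying $D$ multiplies the symbol by $\la_1+\dots+\la_p$. In particular, a nonzero differential operator is injective on $\Omega^p$.

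Let $H\ne0$ be skew-adjoint, and put
\[
\beta=\frac12\,\frac{\delta}{\delta u}(\theta\,H\theta)\in\Omega^2 .
\]
For $\gamma\in\Omega^2$, let $Q_\gamma$ be the odd derivation of $\Omega$ which commutes with $D$ and is given by $x\mapsto0$, $u\mapsto H\theta$, $\theta\mapsto\gamma$. It is well known that $H$ is Hamiltonian if and only if
\begin{equation}\label{eq:jac}
\beta\,H\theta\in D\Omega ,
\end{equation}
and that in this case $Q:=Q_\beta$ satisfies $Q^2=0$; see \cite[Section 7.1]{O2} and \cite{Ge}.

\begin{lemma}\label{lQ}
Assume that $Q_\gamma^2u=0$.

{\rm(i)} If $H$ is Hamiltonian, then $\gamma=\beta$.

{\rm(ii)} If $\gamma\,H\theta\in D\Omega$, then $H$ is Hamiltonian.
\end{lemma}
\begin{proof}
Part (i) follows from $Q_\gamma^2u-Q_\beta^2u=H(\gamma-\beta)$. For (ii), the assumption gives $Q_\gamma(\theta H\theta)=\gamma H\theta$. Integration by parts shows that the same element equals $2\beta H\theta+2\gamma H\theta$ modulo $D\Omega$. Hence \eqref{eq:jac} holds.
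\end{proof}

By part (i), a fibered transformation, extended by $\theta=\varphi'\psi_u\tilde\theta$, identifies the derivations $Q$ of $H$ and of $\tilde H$.

\subsection{The level}
Assume that $H$ is Hamiltonian and not quasiconstant. Its \emph{level} $w$ is the largest value of $i+k$ for which $\p h_i/\p u_k\ne0$ \cite{Do,DKW}. Here and below we put $\nu=-\la-\mu$. Then $\beta$ has weight $w$ and symbol
\begin{equation}\label{eq:b}
b(\la,\mu)=\sum_{i\le\min(N,w)}\frac{\p h_i}{\p u_{w-i}}\,\nu^{w-i}\mu^i .
\end{equation}
Indeed, the weight $w$ part of $\beta$ corresponds to the skew-symmetrization in $\la,\mu$ of the right-hand side. The latter is already skew-symmetric, as one sees by linearizing the identity $H^*=-H$ in $u$. The terms of weight $w+N$ in \eqref{eq:jac} give
\begin{equation}\label{eq:syz}
b(\la,\mu)\,\nu^N+b(\mu,\nu)\,\la^N+b(\nu,\la)\,\mu^N=0 .
\end{equation}
This is the identity from which the estimate $w\le2N+1$ is derived in \cite{DKW}.

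\section{Filiform Lie Algebras and the Level}\label{slevel}

In this section we determine the symbol $b$ and normalize the leading coefficient. The new ingredient is the part of weight $2w$ of the equation $Q^2\theta=0$.

\subsection{The symbol}
We need the following form of Vergne's theorem \cite{Ve}, whose short proof we include.

\begin{lemma}\label{lvergne}
Let $\fn=\fn_1\oplus\dots\oplus\fn_w$, $w\ge3$, be a graded Lie algebra generated by $\fn_1$, with $\dim\fn_1=2$ and $\dim\fn_k=1$ for $2\le k\le w$. Let $\CC Y$ be the unique line in $\fn_1$ that commutes with $\fn_2$. Then in the subalgebra $\CC Y\oplus\fn_2\oplus\dots\oplus\fn_w$ all brackets of total degree less than $w$ vanish. If $w$ is even, this subalgebra is abelian.
\end{lemma}
\begin{proof}
For generic $X\in\fn_1$, the elements $y_k=(\ad X)^{k-1}Y$, $1\le k\le w$, form a basis of the subalgebra. Suppose that some $[y_i,y_{s-i}]$ is nonzero, with $s$ minimal. Applying $\ad X$ to $[y_i,y_{s-1-i}]=0$, we get $[y_i,y_{s-i}]=(-1)^i\gamma y_s$ for all $1\le i<s$, with $\gamma\ne0$. Hence $s$ is odd and $s\ge5$. It remains to show that $s=w$.

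Let $s<w$, and write $[y_i,y_{s+1-i}]=(-1)^ig_iy_{s+1}$. Applying $\ad X$ once more gives $g_i-g_{i+1}=\gamma$. Since $g_{(s+1)/2}=0$, we have $g_1\ne0$. But $\gamma[y_1,y_s]=[y_1,[y_2,y_{s-2}]]=0$, because $y_1$ commutes with $y_2$ and $y_{s-2}$. This is a contradiction.
\end{proof}

\begin{proposition}\label{psymbol}
If $Q\theta$ has weight $w$ and symbol $b$, then
\begin{equation}\label{eq:c}
c(\la,\mu):=(\la+\mu)\,b(\la,\mu)=\sum_{i=0}^2c_i\,(\la^i\mu^{w+1-i}-\la^{w+1-i}\mu^i)
\end{equation}
for some functions $c_i$, where we set $c_i=0$ if $2i>w$.
\end{proposition}
\begin{proof}
We may assume that $w\ge5$. Write $Q\theta=\sum b_{ij}\theta_i\theta_j$, and let $\bar\beta$ be its part of weight $w$, with the coefficients evaluated at some point. Let $\Lambda$ be the exterior algebra over $\CC$ on the $\theta_k$, modulo all $\theta_k$ with $k\ge w$. For $k\ge w$ the element $D^k\bar\beta$ vanishes in $\Lambda$, since its weight is at least $2w$. Hence $\bar Q\theta_k=D^k\bar\beta$ defines a derivation of $\Lambda$ commuting with $D$.

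Consider the monomials of weight $2w$ in $Q^2\theta$ which involve only $\theta_0,\dots,\theta_{w-1}$. The terms $Q(b_{ij})\theta_i\theta_j$ contain none of them, because $i+j\le w$. It follows that $\bar Q^2\theta=0$, and so $\bar Q^2=0$. Thus $\Lambda$ is the cochain complex of a Lie algebra with the dual basis $e_0,\dots,e_{w-1}$, graded by $\deg e_k=w-k$. The transpose of $D$ is a derivation $e_k\mapsto e_{k-1}$ of degree $1$. Adjoining it, we get a Lie algebra as in Lemma~\ref{lvergne}.

Since $\deg e_1<w$, the lemma shows that $\bar Q\theta_1=D\bar\beta$ has no monomial $\theta_i\theta_j$ with $i,j\le w-2$. This is \eqref{eq:c}.
\end{proof}

Note that the proof uses only that $\Omega$ is an exterior algebra on the $D^k\theta$ over an algebra of functions, and that $Q$ is a derivation of degree $1$ with $Q^2=[Q,D]=0$. We will need this in Section~\ref{sdarboux}.

\subsection{Possible values of the level}

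\begin{theorem}\label{tlevel}
Let $H$ be a Hamiltonian operator of order $N$ which is not quasiconstant. Then one of the following holds{\rm:}

{\rm(i)} $w=N+2$ and $h_N=(\alpha u_2+\gamma)^{-N-1}$, where $\alpha\ne0$ and $\gamma$ are functions of $x,u,u_1${\rm;}

{\rm(ii)} $w=N+1$, $N\ge3$ and $h_N=(\alpha u_1+\gamma)^{1-N}$, where $\alpha\ne0$ and $\gamma$ are functions of $x,u${\rm;}

{\rm(iii)} $w=N${\rm;}

{\rm(iv)} $w=1$ and $N=3$.
\end{theorem}
\begin{proof}
We will use \eqref{eq:syz} with $\mu=1$ and modulo $\la^2$. If $N=1$, then $b$ is a multiple of $\nu^{w-1}(\mu-\la)$ by \eqref{eq:b}. The constant term of \eqref{eq:syz} shows that $w$ is odd, and for $w\ge3$ the linear term gives $w=3$.

Let $N\ge3$ and put $M=w+1$. For $w\ge2$ the same two terms, computed from \eqref{eq:c}, give
\begin{equation}\label{eq:R}
c_0=0\quad(w\text{ even}),\qquad 2c_1=(w+2-N)\,c_0\quad(w\text{ odd}).
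\end{equation}
Moreover, if $b$ is divisible by $\nu^r$, then expanding $c(-e^{-z},e^z)$ in powers of $z$ we find
\begin{equation}\label{eq:V}
c_0M^k-c_1(M-2)^k+c_2(M-4)^k=0\qquad\text{for }0\le k\le r,\;\; k\equiv w\bmod2 .
\end{equation}

First let $w>N$. By \eqref{eq:b} we can take $r=w-N$. If $r\ge5$, then \eqref{eq:V} gives $c=0$ by the Vandermonde determinant. The same holds for $r=3$, since then $c_0=0$. If $r=4$, then \eqref{eq:V} gives $(M-3)c_1=2Mc_0$, and \eqref{eq:R} gives $c_1=3c_0$. As $M$ is even, again $c=0$. Therefore $r\le2$. For $r=2$ we get $c_1=2c_0=2c_2$, and for $r=1$ we get $c_0=0$, $c_1=c_2$. So the top part of $\beta$ is
\[
s\,\theta_0\theta_w+t\,\theta_1\theta_{w-1},\qquad t\ne0,
\]
with $s=t$ if $r=2$ and $s=0$ if $r=1$. This also holds for $N=1$, $w=3$.

Put $k=N+1$ if $r=2$ and $k=N-1$ if $r=1$, and let the prime denote $\p/\p u_r$. Evaluating $b/\nu^r$ at $\la=-\mu$ and comparing with \eqref{eq:b}, we get $h_N'=kt$. In particular, $t$ does not depend on $u_j$ for $j>r$. The coefficient of $\theta_1\theta_{w-1}\theta_w$ in $Q^2\theta$ comes from the terms
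\[
Q(t)\,\theta_1\theta_{w-1}+s\,\beta\,\theta_w+t\,(D\beta)\,\theta_{w-1}-t\,\theta_1D^{w-1}\beta ,
\]
and it equals
\[
h_Nt'+st-t(s+t)-t\bigl(s+(w-2)t\bigr)=h_Nt'-(k+1)t^2 .
\]
Its vanishing means that $(h_N^{-1/k})''=0$. This gives (i) or (ii).

Next let $w=N-1$. Then $c_0=0$ and $c_1=c_2$, so $N\ge5$ and $b$ is a multiple of $\la\mu(\mu^{N-3}-\la^{N-3})$. For this polynomial, the left-hand side of \eqref{eq:syz} divided by $\la\mu\nu$ equals $2\la$ modulo $\la^2$. Hence this case does not occur.

Finally let $w\le N-2$. The quotient of $\Omega$ by the ideal generated by all $D^kH\theta$ is the exterior algebra on $\theta_0,\dots,\theta_{N-1}$. Both $Q$ and $D$ act on it, and $Q$ is $\cV$-linear there. They raise weights by at most $w$ and $1$, respectively. Their leading parts at a generic point define a Lie algebra $\bar\fg$ with basis $e_0,\dots,e_{N-1}$, graded by $\deg e_k=k-w$, and a derivation $T\colon e_k\mapsto e_{k-1}$.

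Let $j$ be minimal such that $\theta_j\theta_{w-j}$ occurs in $\beta$. Then $\theta_j\theta_w$ occurs in $D^j\beta$, so $[e_w,e_j]$ is a nonzero multiple of $e_j$. Thus $e_w=Te_{w+1}$ is not ad-nilpotent. Since a derivation maps a solvable Lie algebra into its nilradical, $\bar\fg$ is not solvable. Its radical is $T$-invariant, so it is spanned by an initial segment of the basis. The semisimple quotient has one-dimensional components in consecutive degrees. Its rank is at most the dimension of its component of degree $0$, so it is $\fsl_2$, in degrees $-1,0,1$. Hence $N=w+2$, and $e_{w-1},e_w,e_{w+1}$ span a subalgebra $\fsl_2$. By Whitehead's lemma, $T$ agrees on this subalgebra with $\ad y$, where $y$ can be taken of degree $-1$. Then $Te_{w-1}=0$, which means that $w=1$.
\end{proof}

\begin{corollary}\label{cnorm}
Every Hamiltonian operator is equivalent to one with $h_N=1$ which is quasiconstant, or is the operator \eqref{eq:vir}, or satisfies
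\begin{equation}\label{eq:gen}
N\ge5,\qquad w=N,\qquad c_2\ne0 .
\end{equation}
\end{corollary}
\begin{proof}
In case (i) of the theorem, let $\varphi,\psi$ be independent first integrals of the vector field $\alpha(\p_x+u_1\p_u)-\gamma\p_{u_1}$. The form $du-u_1dx$ vanishes on this field, so it is a combination of $d\varphi$ and $d\psi$. Hence $\varphi,\psi$ define a contact transformation. As $D\varphi$ is $\alpha u_2+\gamma$ times a function of $x,u,u_1$, formula \eqref{eq:lead} shows that $\tilde H$ is not in case (i). In case (ii), take $\varphi(x,u)$ with $d\varphi$ proportional to $\alpha\,du+\gamma\,dx$ and use \eqref{eq:lead2}. We arrive at $h_N=h_N(x,u)$, and $\tilde u=\int h_N^{-1/2}du$ makes $h_N=1$.

If now $N=1$, then $H=D$. If $w=N\ge3$, then $\nu$ divides $b$ by \eqref{eq:b}. Equations \eqref{eq:R} and \eqref{eq:V} give $c_1=c_0$ and $2c_0+(N-3)c_2=0$, which implies \eqref{eq:gen}.

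In case (iv) we have $H=D^3+2vD+(Dv)$ with $v=v(x,u)$, and $\beta=v_u\theta\theta_1$. The equation $Q^2\theta=0$ gives $v_{uu}=0$. Modulo $D\Omega$ we have $\beta H\theta=-(Dv_u)\theta\theta_1\theta_2$, so $v_u$ is constant by \eqref{eq:jac}. Adding a function of $x$ to $u$, we obtain \eqref{eq:vir}.
\end{proof}

\section{Reconstruction of an Operator from a Lie Algebra}\label{srec}

A \emph{quadratic Lie algebra} is a finite-dimensional Lie algebra with a nondegenerate invariant symmetric form $(\cdot|\cdot)$. In this section we reduce the classification of the operators \eqref{eq:gen} to a problem about such algebras.

\subsection{The operators $H_A$}
Let $\fg$ be a quadratic Lie algebra of odd dimension $N$, and let $A(x,u)$ be a $\fg$-valued function. Put $a=\p A/\p u$ and $\nabla=D+\ad A$, and assume that
\begin{equation}\label{eq:null}
(a|\nabla^ka)=0\quad\text{for }k<N-1,\qquad (a|\nabla^{N-1}a)\ne0 .
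\end{equation}
Then $(\nabla^ia|\nabla^ja)$ is zero for $i+j<N-1$ and nonzero for $i+j=N-1$. Hence there is a unique $\Theta\in\Omega^1\otimes\fg$ with
\begin{equation}\label{eq:Theta}
(\nabla^ka|\Theta)=\theta_k,\qquad0\le k<N .
\end{equation}
Since $\nabla\Theta$ is orthogonal to $\nabla^ka$ for $k<N-1$, we have
\begin{equation}\label{eq:HA}
\nabla\Theta=(H\theta)\,a
\end{equation}
for an operator $H=H_A$ of order $N$. Explicitly,
\[
H_A\theta=\frac{\theta_N-(\nabla^Na|\Theta)}{(a|\nabla^{N-1}a)} .
\]
It is immediate that a fibered transformation takes $H_A$ to $H_{\tilde A}$, where $\tilde A\,d\tilde x=A\,dx$.

\begin{proposition}\label{pHA}
The operator $H_A$ is Hamiltonian, and $Q\Theta=-\frac12[\Theta,\Theta]$.
\end{proposition}
\begin{proof}
Let $\Theta_\xi$ be the result of substituting $\xi\in\cV$ for $\theta$. Then $D(\Theta_\xi|\Theta_\eta)=\eta H\xi+\xi H\eta$, so $H$ is skew-adjoint.

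The components of $\Theta$ and the elements $D^kH\theta$ freely generate $\Omega$ over $\cV$. Define an odd derivation $Q'$ by
\[
Q'x=0,\quad Q'u_k=D^kH\theta,\quad Q'(D^kH\theta)=0,\quad Q'\Theta=-\tfrac12[\Theta,\Theta].
\]
By \eqref{eq:HA}, $D\Theta=Q'A-[A,\Theta]$. Therefore $Q'D\Theta$ and $DQ'\Theta$ both equal $-[Q'A,\Theta]+\frac12[A,[\Theta,\Theta]]$. So $Q'$ commutes with $D$, and $Q'=Q_\gamma$ for $\gamma=Q'(a|\Theta)$. Since $Q'a$ is a multiple of $H\theta$,
\[
\gamma\,H\theta=-\tfrac12(H\theta)\,(a|[\Theta,\Theta])=-\tfrac16D(\Theta|[\Theta,\Theta]).
\]
Now apply Lemma~\ref{lQ}.
\end{proof}

\begin{proposition}\label{prec}
A Hamiltonian operator which is quasiconstant or has level $w\le N$ is of the form $H_A$. Moreover, the subspaces $\Phi_k=\langle a,\nabla a,\dots,\nabla^ka\rangle$ of $\fg$ depend only on $x$.
\end{proposition}
\begin{proof}
Let $E$ be the free $\cV$-module with basis $e_0,\dots,e_{N-1}$. Put $\Theta=\sum\theta_ke_k$ and $a=e_{N-1}/h_N$. Define a connection $\nabla$ along $D$ by
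\begin{equation}\label{eq:nabla}
\nabla e_k=-e_{k-1}+h_ka\qquad(e_{-1}=0),
\end{equation}
so that \eqref{eq:HA} holds. As $H$ is skew-adjoint, Lagrange's identity $\eta H\xi+\xi H\eta=D(\Theta_\xi|\Theta_\eta)$ defines a symmetric form on $E$. The values of $\Theta_\xi$ and $H\xi$ at a point can be prescribed arbitrarily. Comparison with \eqref{eq:HA} therefore shows that $\nabla$ preserves the form and that $(a|\Theta)=\theta$. Then \eqref{eq:Theta} follows by induction on $k$. Hence the form is nondegenerate, \eqref{eq:null} holds, and $\Phi_k=\langle e_{N-1-k},\dots,e_{N-1}\rangle$.

The algebra $\Omega$ is freely generated by $\theta_0,\dots,\theta_{N-1}$ and the elements $Qu_j$, of weight $N+j$. For $k<N$ the weight of $Q\theta_k$ is at most $N+k$, so it contains no product $Qu_i\,Qu_j$. Thus
\begin{equation}\label{eq:MC}
Q\Theta+\sum_jQu_j\,\Gamma_j\Theta=-\tfrac12[\Theta,\Theta]
\end{equation}
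for unique endomorphisms $\Gamma_j$ and a unique skew-symmetric bracket on $E$. By comparing weights, $\Gamma_je_i$ lies in the span of the $e_k$ with $k\ge i+j$. So the operators $\nabla_j=\p/\p u_j+\Gamma_j$ preserve all $\Phi_k$.

Let $\bQ=Q+\sum Qu_j\,\Gamma_j$, acting on $\Omega\otimes_\cV E$. Since $Q^2=[Q,D]=0$, we have
\[
\bQ^2=\sum_{i<j}Qu_i\,Qu_j\,[\nabla_i,\nabla_j],\qquad
[\bQ,\nabla]=\sum_jQu_j\,\bigl([\nabla_j,\nabla]-\nabla_{j-1}\bigr),
\]
where $\nabla_{-1}=0$. On the other hand, \eqref{eq:HA} and \eqref{eq:MC} give
\[
\bQ^2\Theta=-\tfrac12\bQ[\Theta,\Theta],\qquad
[\bQ,\nabla]\Theta=-Qu\sum_jQu_j\,\nabla_ja+\tfrac12\nabla[\Theta,\Theta].
\]
We compare the terms of degree $0$, $1$ and $2$ in the $Qu_j$. The first equation says that the bracket satisfies the Jacobi identity, and that the $\nabla_j$ are commuting derivations of it. The second says that $\nabla$ is a derivation of the bracket, and that
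\begin{equation}\label{eq:comm}
[\nabla_0,\nabla]=\ad a;\qquad[\nabla_j,\nabla]=\nabla_{j-1},\quad\nabla_ja=0\quad(j\ge1).
\end{equation}
The form is preserved by $\nabla$, and by $\nabla_j$ for large $j$. By \eqref{eq:comm} and descending induction, it is preserved by all $\nabla_j$ and by $\ad a$. Since $\ad\nabla v=[\nabla,\ad v]$, it is invariant.

By the Frobenius theorem, $E$ has a basis killed by all $\nabla_j$. In this basis the bracket, the form and the $\Phi_k$ depend only on $x$. By \eqref{eq:comm}, $a=a(x,u)$ and $\nabla=D+C(x,u)$, where $\p C/\p u=\ad a$. Fix a value $u^\circ$ of $u$. After a change of basis depending on $x$, we have $C(x,u^\circ)=0$. Then the bracket and the form are constant, because $\nabla$ preserves them. It remains to put $A=\int_{u^\circ}^ua\,du$.
\end{proof}

\begin{remark}\label{rnat}
Let $N\ge3$. By \eqref{eq:lead} and \eqref{eq:lead2}, a contact transformation between two operators as in Proposition~\ref{prec} is fibered. It therefore preserves $Q$ and the span of $\theta_0,\dots,\theta_k$ for each $k$. Setting $\tilde\Theta=\Theta$, we get an isomorphism $\tilde E\simeq E$ which respects the bracket, the form, the flag $\{\Phi_k\}$, and the connections $\bQ$ and $dx\,\nabla$. In particular, the quadratic Lie algebra $\fg$ is an invariant. It is abelian for quasiconstant operators and nonabelian for \eqref{eq:vir}.
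\end{remark}

\subsection{Null pairs}
For a subspace $\Pi$ of a Lie algebra, put $F_1=\Pi$ and $F_{k+1}=F_k+[\Pi,F_k]$.

\begin{definition}
A \emph{null pair} $(\fg,\Pi)$ consists of a quadratic Lie algebra $\fg$ of odd dimension $N\ge5$ and a two-dimensional subspace $\Pi$ which generates $\fg$ and is orthogonal to $F_{N-3}$.
\end{definition}

The $F_k$ increase strictly until they reach $\fg$. By invariance, $F_i\perp F_j$ for $i+j\le N-2$. Hence for a null pair
\begin{equation}\label{eq:F}
\dim F_k=k+1,\qquad F_k^\perp=F_{N-2-k}\qquad(1\le k\le N-3).
\end{equation}

\begin{theorem}\label{tpairs}
{\rm(i)} Let $(\fg,\Pi)$ be a null pair and $X,Y$ a basis of $\Pi$. Then $A=u(X+xY)$ satisfies \eqref{eq:null}, and so defines a Hamiltonian operator $H(\fg,\Pi)$ of order $N$.

{\rm(ii)} Every Hamiltonian operator satisfying \eqref{eq:gen} is equivalent to some $H(\fg,\Pi)$.

{\rm(iii)} Two operators $H(\fg,\Pi)$ are equivalent if and only if the null pairs are isomorphic.
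\end{theorem}
\begin{proof}
(i) We have $a=X+xY$ and $\nabla a=Y$, so $\nabla^ka$ takes values in $F_k$ for $k\ge1$. Hence $(a|\nabla^ka)=0$ for $k\le N-3$, and $(a|\nabla^{N-2}a)=-(Y|\nabla^{N-3}a)=0$. For $2\le k\le N-3$ and generic $x,u$, the line $F_k/F_{k-1}$ is spanned by $\nabla^ka\equiv u^{k-1}(\ad a)^{k-1}Y$. By \eqref{eq:F}, $(a|\nabla^{N-1}a)=(\nabla^2a|\nabla^{N-3}a)$ is then a nonzero function of $x,u$.

(ii) We use the notation of the proof of Proposition~\ref{prec}. Since $\Phi_0$ depends only on $x$, we have $A=\psi(x,u)\,a_0(x)$. Let $1\le k\le N-3$. By \eqref{eq:c}, the only term of weight $N+k$ in $Q\theta_k=D^{k-1}(D\beta)$ with both indices less than $N$ is $c_2\theta_{k+1}\theta_{N-1}$. Hence, modulo $\langle e_{k+1},\dots,e_{N-1}\rangle$,
\begin{equation}\label{eq:shift}
[e_{N-1},e_{k+1}]\equiv c_2e_k,\qquad\nabla e_{k+1}\equiv-e_k .
\end{equation}
It follows that $\nabla'=\nabla+c_2^{-1}\ad e_{N-1}$ preserves $\Phi_1,\dots,\Phi_{N-3}$.

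Write $\nabla'=D+\chi\ad a_0$. By \eqref{eq:shift}, $\ad a_0$ does not preserve $\Phi_1$. So $\chi$ is determined by $a_0(x)$ and $\Phi_1(x)$, and it depends only on $x$. After an inner automorphism of $\fg$ depending on $x$, we may assume that $\nabla'=D$; this replaces $\psi$ by $\psi-\chi$. Now $\Phi_1,\dots,\Phi_{N-3}$ are constant.

Put $\Pi=\Phi_1$. The line $\CC a_0(x)\subset\Pi$ is not constant, since $a$ and $\nabla a$ are independent. Therefore a fibered transformation brings $A\,dx$ to the form $u(X+xY)\,dx$. The subalgebra generated by $\Pi$ contains the values of all $\nabla^ka$, so it is $\fg$. By \eqref{eq:shift}, $[\Pi,\Phi_k]\subset\Phi_{k+1}$ for $1\le k\le N-4$. Hence $F_{N-3}\subset\Phi_{N-3}=\Pi^\perp$.

(iii) A change of basis in $\Pi$ amounts to a fibered transformation in which $\varphi$ is fractional linear. Conversely, by the proof of (i) and Theorem~\ref{tlevel}, $H(\fg,\Pi)$ satisfies the hypothesis of Proposition~\ref{prec}. By Proposition~\ref{pHA}, the fibers of $(E,\Phi_1)$ are isomorphic to $(\fg,\Pi)$. Now use Remark~\ref{rnat}.
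\end{proof}

\section{Some Examples of Null Pairs}\label{sex}

In this section we list the null pairs and compute the operators of the three series. We write $e,h,f$ for the standard basis of $\fsl_2$, and $\fb=\langle e,h\rangle$. We denote by $V_m$ the irreducible $\fsl_2$-module of dimension $2m+1$, viewed as an abelian quadratic Lie algebra.

Let a Lie algebra $\fa$ act by skew-symmetric derivations on a quadratic Lie algebra $\fm$. The \emph{double extension} $\cD(\fm,\fa)=\fa\oplus\fm\oplus\fa^*$ is the semidirect sum of $\fa$ and the central extension of $\fm$ by $\fa^*$ with the cocycle $(v,v')\mapsto(\,\cdot\,v|v')$. Its form is the sum of the form of $\fm$ and the pairing of $\fa$ with $\fa^*$. We will use the following fact \cite{MR}. If a quadratic Lie algebra has an isotropic ideal $\fj$ and an isotropic subalgebra $\fa$ complementary to $\fj^\perp$, then it is $\cD(\fm,\fa)$, where $\fm=(\fa\oplus\fj)^\perp\simeq\fj^\perp/\fj$.

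\subsection{The list}
The three series are as follows.

(I) $\fg=\cD(V,\CC X)$, where $V$ is abelian of dimension $N-2$. The vector $Y\in V$ satisfies $(Y|(\la+\ad X)^{-1}Y)=-1/P(\la)$ for an odd polynomial $P$ of degree $N-2$. Every such $P$ occurs: take $V=\CC[\la]/(P)$ with the form given by the sum of residues of $-p(-\la)q(\la)\,d\la/P(\la)$, let $X$ act by $\la$, and let $Y=1$.

(II) $\fg=\cD(V_m,\fb)$, $X=e+W$, $Y=h/2$.

(III) $\fg=\cD(V_m,\fsl_2)$, $X=e+W$, $Y=f$.

In (II) and (III), $m\ge1$ and $W$ is a lowest weight vector of $V_m$. The exceptional pairs are given in Table~\ref{table}.

\begin{table}[ht]
\caption{Exceptional null pairs.}\label{table}
\begin{tabular}{c|l|l|l|l}
&$N$&$\fg$&$X$&$Y$\\ \hline
1&$5$&$\fsl_2\oplus\CC\zeta_1\oplus\CC\zeta_2$&$e+\zeta_1$&$f+\zeta_2$\\
2&$7$&$(\fsl_2\otimes R_2)\oplus\CC\zeta$&$e+tf+\zeta$&$f$\\
3&$9$&$\fsl_2\otimes R_3$&$e+tf$&$f$\\
4&$7$&$\cD(\fsl_2,\fb)$&$e+W$&$h/2$\\
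5&$7,9,11,15$&$\fs\oplus\CC\zeta$; \ $\fs=\fsl_2\otimes R_2,\ \fsl_3,\ \fsp_4,\ G_2$&$e+W$&$h/2+\zeta$\\
6&$11,13,17$&$\fs\oplus\fsl_2$; \ $\fs=\fsl_3,\ \fsp_4,\ G_2$&$e+W$&$f$\\
7&$11$&$\fsl_3\oplus\fsl_2$&$e+W$&$f$\\
8&$11$&$\cD(\fn,\fsl_2)$&$e+W$&$f$
\end{tabular}
\end{table}

In the table, the elements $\zeta,\zeta_i$ are central, and $R_d$ is the quotient of $\CC[t]$ by a polynomial of degree $d$, which in line 3 is not a cube. The remaining data are these.
\begin{itemize}
\item In lines 1 and 2 the form is such that $\Pi$ is isotropic. In lines 2 and 3 the form on $\fsl_2\otimes R_d$ is $(ry|r'y')=\tau(rr')\operatorname{tr}(yy')$, where $\tau\ne0$ is a functional vanishing on $1,\dots,t^{d-2}$.
\item In lines 4 and 8, the elements $e,h,f$ that appear belong to the acting algebra $\fa$. In line 4, $W$ is a lowest weight vector of $\fm=\fsl_2$. In line 8, $\fn$ is the free nilpotent Lie algebra of class $3$ on $\CC^2$, with an $\fsl_2$-invariant form, and $W$ is a lowest weight vector of $\CC^2$.
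\item In line 5, $e,h,f$ is a principal triple of $\fs$ (for $\fsl_2\otimes R_2$ it spans $\fsl_2\otimes1$), and $(Y|Y)=0$. In line 6 it is the sum of a principal triple of $\fs$ and the triple of $\fsl_2$, and $(h|h)=0$. In both lines $W$ is a lowest weight vector of the orthogonal complement in $\fs$ of the principal $\fsl_2$.
\item In line 7, $e,h,f$ is the sum of the triple $E_{12}$, $E_{11}-E_{22}$, $E_{21}$ and the triple of $\fsl_2$. Here $(h|h)=0$ and $W=E_{23}+E_{31}$.
\end{itemize}
Rescaling $W$ does not change the isomorphism class of a pair, as one sees by applying $\exp(s\ad h)$. The series (II), (III) and lines 3--6 share the following structure:
\begin{equation}\label{eq:star}
\parbox{0.86\textwidth}{$\fg$ has an isotropic subalgebra $\fa$, identified with $\fb$ or $\fsl_2$, such that $\fa^\perp=\fa\oplus V$ for an $\fa$-submodule $V\simeq V_m$, $m\ge1$. Moreover, $X=e+W$ for a lowest weight vector $W$ of $V$, and $Y$ is the element $h/2$ or $f$ of $\fa$, respectively.}
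\end{equation}
For $\fsl_3$, $\fsp_4$, $G_2$ we have $m=2,3,5$.

\begin{proposition}\label{pex}
All the above pairs are null pairs.
\end{proposition}
\begin{proof}
By a \emph{word} of length $k$ we mean an expression $(z_1|\ad z_2\dotsm\ad z_{k-1}(z_k))$ with $z_i\in\{X,Y\}$. We must show that words of length less than $N-1$ vanish, and that $X,Y$ generate $\fg$. In all cases $\Pi$ is isotropic, so by invariance a nonzero word contains $Y$ at least twice and has length at least $4$.

In (I), a nonzero word contains $Y$ exactly twice and is a multiple of $(Y|(\ad X)^{k-2}Y)$. So $k\ge N-1$. The vector $Y$ is cyclic in $V$ and $[V,V]\ne0$, so $X,Y$ generate.

In the case \eqref{eq:star}, expand $X=e+W$. A nonzero term has $h$-weight zero and contains $W$ at least twice. So it contains $e$ at least $2m$ times if $\fa=\fb$, and at least $2m+2$ times if $\fa=\fsl_2$. In both cases $k\ge N-1$. The subalgebra generated by $X,Y$ contains the element $h$ of $\fa$, hence $e$ and $W$, hence $\fa^\perp$. Since $\fa$ acts faithfully on $V$, the space $[V,V]$ projects onto $\fg/\fa^\perp=\fa^*$.

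In lines 7 and 8, $W$ generates a two-dimensional $\fsl_2$-module $U$, which is necessarily isotropic. So a nonzero term contains $W$ at least four times and $e$ at least four times, and $k\ge10$. Here $\fsl_2^\perp=\fsl_2+U+[U,U]+[U,[U,U]]$, and generation follows as before.

In line 2, assign the degrees $1,-1,2$ to $e,f,t$. A word of length $4$ or $5$ containing $Y$ at least twice has degree at most $1$, so it is a multiple of $\tau(1)=0$. In line 1 there are no words to check. Generation is clear in these two lines.
\end{proof}

\subsection{Explicit formulas}

\begin{proposition}\label{pform}
The operators of the series {\rm(I)}, {\rm(II)}, {\rm(III)} are \eqref{eq:I}, \eqref{eq:II}, \eqref{eq:III}, for a suitable normalization of $W$.
\end{proposition}
\begin{proof}
Write $\fg=\cD(V,\fa)$ and $r=\dim\fa$, and put $W=Y$ in case (I). In the three cases we find, respectively,
\begin{align*}
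W&=\nabla a,\\
(m+1)W&=u^{-1}\nabla^2a-x\nabla a+a,\\
2(m+1)W&=u^{-1}\nabla(u^{-1}\nabla^2a)-4x\nabla a+2a .
\end{align*}
Thus $(W|\Theta)=B\theta$, where $B=D$ in case (I), and $B$ is a constant multiple of the operator in \eqref{eq:II} or \eqref{eq:III} otherwise.

The space $\Phi_{r-1}$ projects isomorphically onto $\fa$, and $\Phi_r=\Phi_{r-1}\oplus\CC W$. Write $\Theta=\Theta'+v+\Theta''$, with values in $\Phi_{r-1}$, $V$ and $\fa^*$. Then $(W|v)=B\theta$. By \eqref{eq:HA}, the element $(H\theta)a-\nabla\Theta'$ takes values in $\Phi_r\cap(V\oplus\fa^*)$. So for some $\gamma\in\Omega^1$,
\[
(H\theta)\,a-\nabla\Theta'=\gamma W,\qquad u(\p+\bar a)\,v=\gamma W,
\]
where $\bar a$ is the projection of $a$ to $\fa$. Eliminating $\Theta'$ from the first equation by integration by parts, we get $H\theta=B^*\gamma$. The second equation gives $\gamma=uL\,(W|v)$ for an operator $L$. Hence $H=B^*\circ uL\circ B$.

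In case (I), $L=-P(\p)$ by the definition of $P$. In the other cases write $v=\sum v_jW_j$, where $W_j=e^jW$. We have $hW_j=2(j-m)W_j$ and $fW_j=j(2m+1-j)W_{j-1}$, and $(W|v)$ is a multiple of $v_{2m}$. Solving successively for $v_{2m-1},\dots,v_0$, we find that $L$ is a constant multiple of $(\p-mx)\dotsm(\p+mx)$ or of $L_{2m+1}$. The constants are absorbed by rescaling $W$.
\end{proof}

\begin{remark}\label{rsubst}
The operator $D_y^{2m+1}$, in the variables $y,v$, is invariant under fractional linear transformations of $y$ if $v$ is a density of weight $m+1$. Put $ds=v^{1/(m+1)}dy$. The function $x=-\frac12\{y,s\}$, where $\{y,s\}$ is the Schwarzian derivative, and the function $u=ds/dx$ are invariants. This substitution takes $D_y^{2m+1}$ to a multiple of \eqref{eq:III}. For the affine group one takes $x=y_{ss}/y_s$ and obtains \eqref{eq:II}. We will not use this description.
\end{remark}

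\section{Structure Theory of Null Pairs}\label{sclass}

We now prove that the list of Section~\ref{sex} is complete, and deduce the classification of Hamiltonian operators.

\subsection{The distinguished generator}
Let $(\fg,\Pi)$ be a null pair with $N\ge7$. Lemma~\ref{lvergne} applies to $\bigoplus_{k\le N-3}F_k/F_{k-1}$, and $N-3$ is even. Let $Y\in\Pi$ be the element given by the lemma. Choose any $X\in\Pi\setminus\CC Y$ and put $Y_j=(\ad X)^jY$. Then
\begin{equation}\label{eq:Y}
\begin{gathered}
F_k=\langle X,Y_0,\dots,Y_{k-1}\rangle\quad(k\le N-3),\\
[Y_i,Y_j]\in F_{i+j+1}\quad(i+j\le N-5).
\end{gathered}
\end{equation}
By \eqref{eq:F}, $(Y_i|Y_j)$ is zero for $i+j<N-3$ and nonzero for $i+j=N-3$. By \eqref{eq:Y}, $\ad Y$ preserves $F_2,\dots,F_{N-4}$. Since $F_2/\CC Y$ is two-dimensional, exactly one of the following holds:
\begin{itemize}
\item \emph{type} I: $(\ad Y)^2X=0$;
\item \emph{type} II: $\ad Y$ is not nilpotent on $F_2/\CC Y$;
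\item \emph{type} III: $(\ad Y)^2X$ is a nonzero multiple of $Y$.
\end{itemize}
The type does not depend on the choice of $X$.

\begin{lemma}\label{lI}
A null pair of type {\rm I} belongs to the series {\rm(I)}.
\end{lemma}
\begin{proof}
Put $n=N-3$. The space $V=\langle Y_0,\dots,Y_n\rangle$ is nondegenerate and orthogonal to $X$. Let $z\in V^\perp$ be the isotropic vector with $(X|z)=1$, and let $\omega(a,b,c)=([a,b]|c)$. It suffices to show that
\begin{equation}\label{eq:om}
\omega(V,V,V)=0,\qquad\omega(z,\cdot,\cdot)=0 .
\end{equation}
Indeed, then $\fg=\cD(V,\CC X)$ with $V$ abelian. The odd rational function $(Y|(\la+\ad X)^{-1}Y)$ has at most $N-2$ poles and a zero of order $N-2$ at infinity, so it has the required form.

For a real number $r$, put
\[
\deg X=1,\qquad\deg Y_j=j-r,\qquad\deg z=n-1-2r,\qquad d=n-2r .
\]
In this basis, the nonzero components of the form and the nonzero components $\omega(X,Y_i,Y_j)$ have total degree at least $d$, for any $r$. For each component occurring in \eqref{eq:om}, the total degree minus $d$ is an integer minus $r$ or an integer minus $2r$.

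Suppose that \eqref{eq:om} fails. Take the largest $r$ for which all nonzero components of $\omega$ have degree at least $d$; then $2r$ is an integer. Discard all components of $\omega$ and of the form of degree greater than $d$. The form stays nondegenerate, and we obtain a graded quadratic Lie algebra $\bar\fg$, a contraction of $\fg$, in which \eqref{eq:om} still fails. The relations $[X,Y_j]=Y_{j+1}$ $(j<n)$ and $(\ad Y)^2X=0$ are homogeneous, so they hold in $\bar\fg$. Since $\omega(X,Y_0,Y_{n-1})\ne0$, the elements $X,Y$ generate $\bar\fg$.

As $n$ is even, the component of degree $0$ of $\bar\fg$ has dimension at most $1$. So the quotient of $\bar\fg$ by its radical is $0$ or $\fsl_2$. But two elements of $\fsl_2$ with $(\ad Y)^2X=0$ lie in a Borel subalgebra. Hence $\bar\fg$ is solvable. The operator $\ad X$ is nilpotent because it has degree $1$, and $\ad Y$ is nilpotent because it is so on the generators. By Lie's theorem, $\bar\fg$ is nilpotent.

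The center $[\bar\fg,\bar\fg]^\perp$ of $\bar\fg$ is two-dimensional. So the $n$th term of the upper central series has codimension at most $2$, and $\bar\fg$ has class at most $n+1$. Consequently, in $\bar\fg$ we have $\omega(Y_i,Y_j,Y_k)=0$ for $i+j+k\ge n$. For $i+j+k<n$ and $i<j<k$ this holds already in $\fg$, by \eqref{eq:Y} and \eqref{eq:F}. Hence $\omega(V,V,V)=0$ in $\bar\fg$, and $[Y_0,Y_{n-1}]\in V^\perp$. This element is a commutator of length $n+1$, so it is central and isotropic. It is not orthogonal to $X$, so it is a nonzero multiple of $z$. Thus \eqref{eq:om} holds in $\bar\fg$, which is a contradiction.
\end{proof}

\begin{lemma}\label{lII}
A null pair of type {\rm II} satisfies \eqref{eq:star} with $\fa=\fb$.
\end{lemma}
\begin{proof}
Write $N=2m+5$, and put $F'_0=\CC Y$ and $F'_j=F_{j+1}$ for $j\ge1$. By \eqref{eq:Y}, the spaces $\fn_j=F'_j/F'_{j-1}$, $1\le j\le2m$, form a graded Lie algebra generated by $\fn_1$, on which $\ad Y$ acts by a derivation. Let $p,q$ be its eigenvalues on $\fn_1$. If $m\ge2$, Lemma~\ref{lvergne} gives a unique line in $\fn_1$ commuting with all $\fn_j$, $j\ge2$, and we let $q$ be the eigenvalue on this line. In all cases the eigenvalue on $\fn_j$, $j\ge2$, is $q+(j-1)p$.

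By \eqref{eq:F}, $\fn_2$ is dual to $\fn_{2m}$, so $q=-mp$. Hence $p\ne0$, and we normalize $Y$ so that $p=1$. After adding a multiple of $Y$ to $X$, we have $X=e+W$ and $F_2=\langle Y,e,W\rangle$, where $[Y,e]=e$ and $[Y,W]=-mW$.

Put $W_j=(\ad e)^jW$. Since $\fg/F_{N-4}$ is dual to $F_2$, the largest eigenvalue of $\ad Y$ on $\fg$ is $m$. So $W_{2m+1}=0$. The elements $W_1$ and $W_{2m-1}$ span $\fn_2$ and $\fn_{2m}$, so $(W_1|W_{2m-1})\ne0$. Therefore $V=\langle W_0,\dots,W_{2m}\rangle$ is nondegenerate, and it is isomorphic to $V_m$ over $\fa=\langle Y,e\rangle$. As $F_2$ is isotropic, $\fa$ is isotropic and $V\subset\fa^\perp$. Comparing dimensions, we get $\fa^\perp=\fa\oplus V$.
\end{proof}

For type III we need a simple fact.

\begin{lemma}\label{lcur}
{\rm(i)} A Lie algebra which is a sum of adjoint modules over a subalgebra $\fsl_2$ is $\fsl_2\otimes R$ for a unital commutative associative algebra $R$. Its invariant forms are $\tau(rr')\operatorname{tr}(yy')$ with $\tau\in R^*$.

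{\rm(ii)} A seven-dimensional quadratic Lie algebra with an isotropic subalgebra $\fsl_2$ is $(\fsl_2\otimes R_2)\oplus\CC\zeta$, with $\zeta$ central.
\end{lemma}
\begin{proof}
(i) By equivariance, $[ry,r'y']=(rr')[y,y']$ for some product on $R$. Skew-symmetry and the Jacobi identity make this product commutative and associative. The statement on forms is clear.

(ii) The algebra is a sum of two adjoint modules and a trivial module $\CC\zeta$. The invariant skew-symmetric form $([\zeta,\cdot]|\cdot)$ on $\zeta^\perp$ descends to the adjoint module $\zeta^\perp/\fsl_2$, so it is zero. Now apply (i) to $\zeta^\perp$.
\end{proof}

\begin{lemma}\label{lIII}
A null pair of type {\rm III} contains an isotropic subalgebra $\fa=\fsl_2$ such that $Y=f$ and $X=e+W$, with $[f,W]=0$, is a basis of $\Pi$. This can be arranged so that one of the following holds{\rm:}

{\rm(a)} the pair is in line $2$ of Table~{\rm\ref{table};}

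{\rm(b)} the pair satisfies \eqref{eq:star}{\rm;}

{\rm(c)} $N=11$, $W$ generates a two-dimensional $\fa$-module $U$, and $\fa^\perp=\fa\oplus U\oplus[U,U]\oplus[U,[U,U]]$.
\end{lemma}
\begin{proof}
Put $f=Y$ and $h=[X,Y]$, with $X$ scaled so that $[h,f]=-2f$. Morozov's lemma, valid in any finite-dimensional Lie algebra \cite[Chapter III, Section 11]{J}, says that such a pair with $h\in[\fg,f]$ extends to an $\fsl_2$-triple $e,h,f$. Put $W=X-e$. Since $F_2$ is isotropic, $(h|h)=0$, and $\fa=\langle e,h,f\rangle$ is isotropic.

If $N=7$, Lemma~\ref{lcur}(ii) gives $W=rf+c\zeta$ with $r\in R_2$, and $c\ne0$ because $\Pi$ generates $\fg$. Then $(X|X)=0$ implies $\tau(r)\ne0$. So $r$ is not a scalar, and we get (a) with $t=r$.

Let $N\ge9$. As $\ad f$ is nilpotent, $[f,F_k]\subset F_{k-1}$ for $3\le k\le N-4$. Hence $h=[X,f]$ preserves $F_k$ for $3\le k\le N-5$. We have $(\ad h-2)W=(\ad h-2)X\in F_3$, and $\ad h-2$ is invertible on $\ker\ad f$. So $W\in F_3$, and $F_3=\fa\oplus\CC W$. After adding a multiple of $f$ to $X$, we have $[h,W]=-jW$. Here $j\ge1$, because $F_3$ is not a subalgebra.

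Consider the complete flag between $\fa$ and $\fa^\perp$ given by
\[
F'_0=\fa,\qquad F'_i=F_{i+2}\quad(1\le i\le N-7),\qquad F'_{N-6}=\fa^\perp .
\]
It is invariant under $h$ and $f$, and $(F'_i)^\perp=F'_{N-6-i}$. For $1\le i\le N-8$ we have $F'_{i+1}=F'_i+[X,F'_i]$. Separating weights, we see that both $e$ and $W$ map $F'_i$ into $F'_{i+1}$ for these $i$. For $e$ this holds also for $i=0$ and $i=N-7$.

Let $\fa=K_0\subset K_1\subset\dots\subset K_l=\fa^\perp$ be those terms of the flag that are $\fa$-submodules. Each $U_s=K_s/K_{s-1}$ is generated under $e$ by a lowest weight vector. So it is irreducible, of highest weight $j_s$, say. We have $j_1=j\ge1$, and $j_l=j$ by duality. Hence for $1\le s<l$ we have $K_s=F'_i$ with $2\le i\le N-8$. As $e$ preserves $K_s$ and $X$ does not, $W$ maps a highest weight vector of $U_s$ to a lowest weight vector of $U_{s+1}$. Therefore $j_s+j_{s+1}=j$, and the sequence $j_1,\dots,j_l$ is $j,0,j,\dots,0,j$. If $l=1$, we get (b).

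Let $l\ge3$. By equivariance, $K_{s+1}=K_s+[K_1,K_s]$ for $1\le s<l$. So $U_1\oplus\dots\oplus U_l$ is a graded Lie algebra generated by $U_1$. The bracket $U_1\times U_1\to U_2\simeq\CC$ is a symplectic form $\sigma$, and the bracket with $U_2$ identifies $U_1$ with $U_3$. The Jacobi identity reads $\sigma(a,b)c+\sigma(b,c)a+\sigma(c,a)b=0$, which forces $\dim U_1=2$. The component of degree $4$ of the free Lie algebra on $\CC^2$ is the adjoint module, so it has no trivial quotient $U_4$. Hence $l=3$, and we get (c).
\end{proof}

\subsection{Classification of null pairs}

\begin{theorem}\label{tnull}
Every null pair belongs to one of the series {\rm(I)}, {\rm(II)}, {\rm(III)} or to Table~{\rm\ref{table}}.
\end{theorem}
\begin{proof}
\emph{The case $N=5$.} Suppose that $\fg$ is not solvable. Its radical is two-dimensional, and the orthogonal complement of the radical is an ideal isomorphic to the adjoint module. So $\fg=\fsl_2\oplus\CC^2$. The plane $\Pi$ projects onto $\CC^2$ and onto a generating plane of $\fsl_2$, which is conjugate to $\langle e,f\rangle$. This is line 1.

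A nonzero solvable quadratic Lie algebra has nonzero center $[\fg,\fg]^\perp$. If $\fg$ is solvable, its center contains an isotropic vector $z\ne0$; otherwise it would split off with a centerless complement. The ideal $z^\perp$ does not contain $\Pi$. Choose $X\in\Pi\setminus z^\perp$ and $Y\in\Pi\cap z^\perp$. Then $\fg=\cD(\fm,\CC X)$ with $Y\in\fm$, and $\fm$ is solvable and quadratic of dimension $3$, hence abelian. As in Lemma~\ref{lI}, the pair is in the series (I).

For $N\ge7$, Lemmas \ref{lI}, \ref{lII} and \ref{lIII} leave us with \eqref{eq:star} and Lemma~\ref{lIII}(c). We first make two observations.

(A) \emph{A nonzero $\fb$-invariant Lie bracket on $V_m$ exists only for $m=1$, where it gives $\fsl_2$.} Indeed, such a bracket is $\fsl_2$-invariant. The radical and the derived algebra are submodules, so the Lie algebra is semisimple. Its derivations are inner, so $V_m$ contains the adjoint module.

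(B) \emph{Let a quadratic Lie algebra $\fs$ be generated as an ideal by a subalgebra $\fsl_2$, and let the adjoint module occur in $\fs$ only once. Then $\fs$ is simple.} Indeed, for any ideal, either it or its orthogonal complement contains $\fsl_2$. In particular, if $\fs=\fsl_2\oplus V_m$ with $m\ge2$, then $\fs$ is simple and the centralizers of $h$ and $e$ are two-dimensional. So $\fs$ is $\fsl_3$, $\fsp_4$ or $G_2$, and $\fsl_2$ is principal.

Assume \eqref{eq:star}. If $\fa=\fsl_2$ and $m=1$, then $\fg=\fsl_2\otimes R$ and $W=tf$ by Lemma~\ref{lcur}(i). The element $t$ generates $R$, and $\tau(1)=\tau(t)=0$. This is line 3, or the series (III) if the minimal polynomial of $t$ is a cube.

Otherwise put $\fk=V^\perp$. The $V$-component of the bracket on $\fk$ is an $\fa$-equivariant map $\bigwedge^2(\fk/\fa)=\bigwedge^2\fa^*\to V$. It is zero, since the source is the adjoint module if $\fa=\fsl_2$, and is a line of negative weight if $\fa=\fb$. So $\fk$ is a subalgebra and $[\fk,V]\subset V$.

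\emph{The case $\fa=\fb$.} The algebra $\fk$ is four-dimensional and nonabelian. Its center is the kernel of a nonzero $3$-form, so it is a line $\CC\zeta$. The operator $\ad\zeta$ on $V$ commutes with $\fb$, so it is a scalar. Being skew-symmetric, it is zero. If $(\zeta|\zeta)\ne0$, then $\fk=\fsl_2\oplus\CC\zeta$ and $\fg=(\fsl_2\oplus V)\oplus\CC\zeta$. By (B) and Lemma~\ref{lcur}(i), this is line 5.

If $(\zeta|\zeta)=0$, let $e'\in\fk$ be nonzero with $[Y,e']=-e'$. Then $[e,e']\in\langle Y,\zeta\rangle\cap\zeta^\perp=\CC\zeta$. So $\ad e'$ commutes on $V$ with the regular nilpotent operator $\ad e$. As it lowers weights, it is zero on $V$. Hence $\langle e',\zeta\rangle$ is an isotropic ideal of $\fg$, and $\fg=\cD(\fm,\fb)$ with $\fm=V$. By (A), we get the series (II) or line 4.

\emph{The case $\fa=\fsl_2$.} We treat together \eqref{eq:star} with $m\ge2$ and Lemma~\ref{lIII}(c). In the latter case $\fg=\fk\oplus\CC\zeta\oplus M$, where $\fk$ is the sum of two adjoint modules, $\CC\zeta=[U,U]$, and $M$ is the sum of two copies of $U$. Lemma~\ref{lcur}(ii), applied to the subalgebra $\fk\oplus\CC\zeta$ of even weights, shows that $\fk$ is a subalgebra commuting with $\zeta$.

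The adjoint module occurs only once in $\mathfrak{so}(V)$, and only once in $\mathfrak{so}(M)$. So in both cases the kernel $\fj$ of the action of $\fk$ on $\fk^\perp$ is an adjoint module complementary to $\fa$. It is an ideal of $\fg$, and it is either isotropic or nondegenerate.

If $\fj$ is isotropic, then $\fg=\cD(\fm,\fsl_2)$ with $\fm=\fk^\perp$. In the first case (A) gives the series (III). In the second, $\fm$ is five-dimensional, is generated by $U$, and does not contain the adjoint module. So it is free nilpotent of class $3$, and we get line 8.

If $\fj$ is nondegenerate, then $\fg=\fs\oplus\fj$, where $\fs=\fj^\perp$. Since $\fa$ acts nontrivially on both summands, it embeds in both. So $\fj\simeq\fsl_2$ and $\fs=\fsl_2\oplus\fk^\perp$, and $\fs$ is simple by (B). In the first case we get line 6. In the second, $\fs=\fsl_3$ with a root subalgebra $\fsl_2$, and $W=c_1E_{23}+c_2E_{31}$. Here $c_1c_2\ne0$ because $[U,U]\ne0$. Conjugating by a diagonal matrix and rescaling $W$, we get line 7.
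\end{proof}

\subsection{Classification of Hamiltonian operators}
We can now prove the main theorem of the paper.

\begin{theorem}\label{tmain}
Every scalar Hamiltonian operator is equivalent, by a contact transformation, to an operator of exactly one of the following kinds{\rm:}

{\rm(a)} a quasiconstant skew-adjoint operator{\rm;}

{\rm(b)} the Virasoro operator \eqref{eq:vir}{\rm;}

{\rm(c)} $H^{\mathrm I}_P$, of order $\deg P+2\ge5${\rm;}

{\rm(d)} $H^{\mathrm{II}}_m$, of order $2m+5\ge7${\rm;}

{\rm(e)} $H^{\mathrm{III}}_m$, of order $2m+7\ge9${\rm;}

{\rm(f)} $H(\fg,\Pi)$ for a pair from Table~{\rm\ref{table}}, of order at most $17$.

\noindent All these operators are Hamiltonian. Two operators from {\rm(c)--(f)} are equivalent if and only if their null pairs are isomorphic.
\end{theorem}
\begin{proof}
Everything except the uniqueness of the kind follows from Corollary~\ref{cnorm}, Theorems \ref{tpairs} and \ref{tnull}, and Propositions \ref{pex} and \ref{pform}.

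The kinds (a) and (b) are distinguished from each other and from the rest by Remark~\ref{rnat} and the order. For $N\ge7$ the series (I), (II), (III) have types I, II, III. Lines 4 and 5 of the table have type II, and lines 2, 3, 6, 7, 8 have type III. The Lie algebras in (I) and (II) are solvable, while those in the table are not. In (III), $N\ge9$ and the Levi subalgebra is $\fsl_2$, acting with even weights. No entry of type III in the table has these properties.
\end{proof}

\begin{corollary}\label{ctrans}
A Hamiltonian operator of order $N\ge7$ whose coefficients do not depend on $x$ is equivalent to a quasiconstant operator or to some $H^{\mathrm I}_P$.
\end{corollary}
\begin{proof}
It is enough to show that for a pair of type II or III, the operator $H(\fg,\Pi)$ has finitely many contact symmetries. By Remark~\ref{rnat}, a symmetry is fibered and induces automorphisms $\sigma(x)$ of the pair, such that
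\[
\sigma^{-1}\sigma'=\ad\bigl(A-\varphi'\sigma^{-1}A(\varphi,\psi)\bigr).
\]
The left-hand side preserves $\Pi$, while no nonzero element of $\Pi$ normalizes $\Pi$. So $\sigma$ is constant and $\sigma A=\varphi'A(\varphi,\psi)$. Thus the symmetry is determined by $\sigma|_\Pi$.

Now $\sigma$ preserves $\CC Y$ and the Killing form $\kappa$. In type II we have $\kappa(Y,Y)\ne0$, and we choose $X$ with $\kappa(X,Y)=0$. In type III we have $\kappa(Y,Y)=0$ and $2\kappa(X,Y)=\kappa(h,h)\ne0$, and we choose $X$ with $\kappa(X,X)=0$. Then $\sigma X=pX$ and $\sigma Y=qY$, where $q^2=1$ or $pq=1$, respectively. Also $p^{N-3}q^2=1$, since $(Y|Y_{N-3})\ne0$. These equations have finitely many solutions.
\end{proof}

\section{Application to the Darboux Problem}\label{sdarboux}

In this section we construct, for any Hamiltonian operator, an analogue of the Miura transformation. The role of a Borel subalgebra is played by the subalgebra in the next lemma.

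\begin{lemma}\label{lcoiso}
A quadratic Lie algebra of dimension $2n+1$ has a subalgebra $\fp$ of dimension $n+1$ such that $\fp^\perp\subset\fp$.
\end{lemma}
\begin{proof}
Take a minimal subalgebra $\fp$ containing $\fp^\perp$. Then $\fp^\perp$ is an ideal of $\fp$, and no proper subalgebra of the quadratic Lie algebra $\fp/\fp^\perp$ contains its orthogonal complement. So $\fp/\fp^\perp$ has no nonzero isotropic ideals, and it is an orthogonal sum of simple and one-dimensional ideals. Borel subalgebras exclude the simple ones. Being abelian without isotropic lines, and of odd dimension, $\fp/\fp^\perp$ is one-dimensional.
\end{proof}

\begin{theorem}\label{tdarboux}
For every scalar Hamiltonian operator $H$ there is a differential substitution
\[
x=\varphi(y,v,v_1,\dots,v_k),\qquad u=\psi(y,v,v_1,\dots,v_k)
\]
which takes the operator $D_y$ to $H$.
\end{theorem}
\begin{proof}
By Corollary~\ref{cnorm} and Proposition~\ref{prec}, we may assume that $H=H_A$. Write $N=2n+1$. Let $G$ be a local Lie group with Lie algebra $\fg$, and let $\mathcal P$ be the product of $G$ and the domain of the variables $x,u,u_1,\dots$. From now on the coefficients of $\Omega$ are functions on $\mathcal P$. Extend $D$ and $Q$ by
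\[
g^{-1}Dg=A,\qquad g^{-1}Qg=\Theta\qquad(g\in G).
\]
By \eqref{eq:HA} and Proposition~\ref{pHA}, we still have $Q^2=[Q,D]=0$. The differential $d=Q+dx\,D$ identifies $\Omega[dx]$ with the de Rham complex of $\mathcal P$. Here $\Omega$ consists of the forms whose contraction with the vector field $D$ is zero, and $H\theta=du-u_1dx$.

\emph{Step $1$. Factorization of $H$.} For $z\in\fg$, let $\hat z$ be the vector field generating left translations of $G$. It preserves $D$ and $\Theta$, and $\Theta(\hat z)=\Ad(g^{-1})z$ is killed by $\nabla$. So the functions $\xi_z=\theta(\hat z)$ give a fundamental system of solutions of $H\xi=0$. Define operators $M_z$ by $M_z\theta=(\Ad(g^{-1})z|\Theta)$. Then
\begin{equation}\label{eq:M}
D\circ M_z=\xi_zH,\qquad M_z\xi_{z'}=(z|z').
\end{equation}

Take $\fp$ as in Lemma~\ref{lcoiso} and $z_0\in\fp$ with $(z_0|z_0)=1$. There is a unique operator $K$ of order $n$ such that $K^*\xi_z=(z|z_0)$ for all $z\in\fp$. Since $[\fp,\fp]\subset\fp^\perp$, uniqueness implies that its coefficients are $\fp$-invariant. The $\xi_z$, $z\in\fp$, give a fundamental system for $D\circ K^*$. Hence $H=K_1\circ D\circ K^*$, with $K_1$ of order $n$.

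For $z\in\fp$, the operator $M_z-(z|z_0)K^*$ kills the same functions, so it equals $M'\circ D\circ K^*$ for some $M'$. By \eqref{eq:M}, $\xi_zK_1=(z|z_0)+D\circ M'$. Applying the adjoint of this identity to $1$, we get $K_1^*\xi_z=(z|z_0)$. Thus $K_1=K$, and
\begin{equation}\label{eq:fact}
H=K\circ D\circ K^* .
\end{equation}

\emph{Step $2$. The form $\vt$.} Put $\vt=K^*\theta$ and $\vt_k=D^k\vt$. These forms are $\fp$-invariant, and $\vt_k(\hat z)=\delta_{k0}(z|z_0)$ for $z\in\fp$. Together with $dx$, they span a subspace of codimension $n$ in the cotangent space. So they form a coframe on the local quotient $\mathcal P'$ of $\mathcal P$ by $\fp^\perp$. By Cartan's formula for $\hat z_0$, the $2$-form $\rho=Q\vt$ involves only the $\vt_k$ with $k\ge1$. By \eqref{eq:fact}, $\theta H\theta=\vt\vt_1$ modulo $D\Omega$. Applying $Q$ and using \eqref{eq:jac}, we obtain
\begin{equation}\label{eq:rho}
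\rho\,\vt_1\in D\Omega .
\end{equation}

Any $\fp$-invariant function $y$ with $Dy\ne0$ can serve as the independent variable. Namely, put $D_y=(Dy)^{-1}D$ and write $d=Q_y+dy\,D_y$ on $\Omega$. Then $Q_y^2=[Q_y,D_y]=0$, and
\begin{equation}\label{eq:rhoy}
\rho_y:=Q_y\vt=\rho-(Dy)^{-1}Qy\;\vt_1 .
\end{equation}
For $k\ge1$, $D_y^k\vt$ is a combination of $\vt_1,\dots,\vt_k$ with nonzero last coefficient. So $\rho_y$ again does not involve $\vt_0$, and \eqref{eq:rho} holds with $y$ in place of $x$.

\emph{Step $3$. Choice of the independent variable.} We claim that $\rho_y=0$ for some $y$. By Step 2, it suffices to show that if $\rho\ne0$ has weight $w$ in the $\vt_k$, then some $\rho_y$ has smaller weight. Note that $w\ge3$.

First we show that the top part of $\rho$ is $t\,\vt_1\vt_{w-1}$. This is clear for $w\le4$. For $w\ge5$, Proposition~\ref{psymbol} applies on $\mathcal P'$, with $c_0=0$, and we need $c_1=c_2$. For even $w$ this follows from $c(-\mu,\mu)=0$. For odd $w$ we use \eqref{eq:rho}, which gives \eqref{eq:syz} with $N=1$. The symbol of $c_2\vt_1\vt_{w-1}$ satisfies this identity too. Subtracting, we get
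\[
(c_1-c_2)\bigl(\la\mu^w-\la^w\mu+\text{cyclic}\bigr)=0 .
\]
For $\mu=1$ the second factor is $(3-w)\la$ modulo $\la^2$, so $c_1=c_2$.

Now consider the Pfaffian system $\vt_0,\dots,\vt_{w-3}$. We have $d\vt_k=dx\,\vt_{k+1}+D^k\rho$. Comparing weights, we find that modulo this system
\[
d\vt_k\equiv0\quad(k<w-3),\qquad d\vt_{w-3}\equiv(dx-t\,\vt_{w-1})\,\vt_{w-2}.
\]
So the annihilator of its Cauchy characteristics is spanned by $\vt_0,\dots,\vt_{w-2}$ and $dx-t\,\vt_{w-1}$. All these forms involve finitely many coordinates, and by Cartan's theorem \cite[Chapter II]{BC} this annihilator is completely integrable. It is invariant under $\hat z_0$, which projects to a nonvanishing vector field on the space of leaves. Hence there is a $\fp$-invariant first integral $y$ with $Dy\ne0$ and
\[
dy\equiv(Dy)(dx-t\,\vt_{w-1})\mod\vt_1,\dots,\vt_{w-2}.
\]
By \eqref{eq:rhoy}, $\rho_y$ has weight less than $w$. This proves the claim.

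\emph{Step $4$. The substitution.} Let $Q_y\vt=0$. By the Poincar\'e lemma with the parameter $y$, we have $\vt=Q_yq$ for a function $q$ on $\mathcal P'$. Put $v=D_yq$ and $v_k=D_y^kv$. Since $Q_yv_k=D_y^{k+1}\vt$, the functions $y,q,v,v_1,\dots$ are coordinates on $\mathcal P'$, and $\hat z_0=\p/\p q$ in these coordinates. The functions $x$ and $u$ are $\fg$-invariant, so they are functions of $y$ and finitely many $v_k$. This is the required substitution. Indeed, by \eqref{eq:fact},
\[
du-u_1dx=H\theta=K(D\vt)=K\bigl((Dy)\,Q_yv\bigr).
\]
So the operator which plays the role of $K$ in \eqref{eq:subst} is $K\circ(Dy)$. Its adjoint with respect to $dy$ is $K^*\circ(Dy)$. Therefore $D_y$ is taken to
\[
K\circ(Dy)\circ D_y\circ K^*\circ(Dy)(D_yx)=K\circ D\circ K^*=H .\qedhere
\]
\end{proof}

\begin{thebibliography}{DKW}

\bibitem[A]{A} A.~M.~Astashov, \emph{Normal forms of Hamiltonian operators in field theory}, Dokl. Akad. Nauk SSSR \textbf{270} (1983), 1033--1037.

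\bibitem[AV]{AV} A.~M.~Astashov and A.~M.~Vinogradov, \emph{On the structure of Hamiltonian operators in field theory}, J. Geom. Phys. \textbf{3} (1986), 263--287.

\bibitem[BDK]{BDK} B.~Bakalov, A.~D'Andrea and V.~G.~Kac, \emph{Theory of finite pseudoalgebras}, Adv. Math. \textbf{162} (2001), 1--140.

\bibitem[BW]{BW} P.~Bowcock and G.~M.~T.~Watts, \emph{On the classification of quantum $W$-algebras}, Nuclear Phys. B \textbf{379} (1992), 63--95.

\bibitem[BC]{BC} R.~L.~Bryant, S.~S.~Chern, R.~B.~Gardner, H.~L.~Goldschmidt and P.~A.~Griffiths, \emph{Exterior differential systems}, Springer, 1991.

\bibitem[C]{C} D.~B.~Cooke, \emph{Classification results and the Darboux theorem for low-order Hamiltonian operators}, J. Math. Phys. \textbf{32} (1991), 109--119.

\bibitem[DKV]{DKV} A.~De Sole, V.~G.~Kac and D.~Valeri, \emph{Dirac reduction for Poisson vertex algebras}, Comm. Math. Phys. \textbf{331} (2014), 1155--1190.

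\bibitem[DKW]{DKW} A.~De Sole, V.~G.~Kac and M.~Wakimoto, \emph{On classification of Poisson vertex algebras}, Transform. Groups \textbf{15} (2010), 883--907; arXiv:1004.5387.

\bibitem[Do]{Do} I.~Dorfman, \emph{Dirac structures and integrability of nonlinear evolution equations}, Wiley, 1993.

\bibitem[DS]{DS} V.~G.~Drinfeld and V.~V.~Sokolov, \emph{Lie algebras and equations of Korteweg--de Vries type}, J. Soviet Math. \textbf{30} (1985), 1975--2036.

\bibitem[GD]{GD} I.~M.~Gelfand and I.~Ya.~Dorfman, \emph{Hamiltonian operators and algebraic structures related to them}, Funct. Anal. Appl. \textbf{13} (1979), 248--262.

\bibitem[Ge]{Ge} E.~Getzler, \emph{A Darboux theorem for Hamiltonian operators in the formal calculus of variations}, Duke Math. J. \textbf{111} (2002), 535--560.

\bibitem[J]{J} N.~Jacobson, \emph{Lie algebras}, Interscience, 1962.

\bibitem[MR]{MR} A.~Medina and Ph.~Revoy, \emph{Alg\`ebres de Lie et produit scalaire invariant}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985), 553--561.

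\bibitem[M]{M} O.~I.~Mokhov, \emph{Hamiltonian differential operators and contact geometry}, Funct. Anal. Appl. \textbf{21} (1987), 217--223.

\bibitem[O1]{O1} P.~J.~Olver, \emph{Darboux' theorem for Hamiltonian differential operators}, J. Differential Equations \textbf{71} (1988), 10--33.

\bibitem[O2]{O2} P.~J.~Olver, \emph{Applications of Lie groups to differential equations}, 2nd ed., Springer, 1993.

\bibitem[Ve]{Ve} M.~Vergne, \emph{Cohomologie des alg\`ebres de Lie nilpotentes. Application \`a l'\'etude de la vari\'et\'e des alg\`ebres de Lie nilpotentes}, Bull. Soc. Math. France \textbf{98} (1970), 81--116.

\bibitem[Vi]{Vi} A.~M.~Vinogradov, \emph{Hamiltonian structures in field theory}, Dokl. Akad. Nauk SSSR \textbf{241} (1978), 18--21.

\bibitem[Vo]{Vo} J.~Vodov\'a, \emph{The Darboux coordinates for a new family of Hamiltonian operators and linearization of associated evolution equations}, Nonlinearity \textbf{24} (2011), 2569--2574; arXiv:1012.2365.

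\end{thebibliography}

\end{document}
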